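\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Pierce--Birkhoff for splines costs at most one degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least degree of polynomials needed to write a given spline of degree $d$ as a maximum of minima. It is $d$, unless $d$ is even and the leading term of the spline at infinity is not an even function, in which case it is $d+1$. We also show that one minimum per chamber suffices, and that this is optimal. The degree formula extends to generic curved partitions in every dimension and to all semialgebraic partitions of the plane. In $\RR^3$ we prove the Pierce--Birkhoff conjecture for every partition by surfaces without triple points.
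\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Call $f:\RR^n\to\RR$ \emph{max-definable} if there are polynomials $f_{ij}\in\RR[x_1,\dots,x_n]$ with
\begin{equation}\label{eq:PB}
f=\max_{i=1,\dots,p}\min_{j=1,\dots,p'} f_{ij}.
\end{equation}
The \emph{degree} of this representation is $\max\deg f_{ij}$. A max-definable function is continuous and piecewise polynomial on a semialgebraic partition, and the Pierce--Birkhoff conjecture \cite{BP,HI} is the converse assertion. Lai and Lim \cite{LL} proved it for \emph{splines}, the case in which the partition is cut out by hyperplanes. For a spline of degree $d$ on $b$ hyperplanes, with $n$ fixed, they obtained \eqref{eq:PB} with
\begin{equation}\label{eq:LL}
\deg f_{ij}\le 2d+1,\qquad p=p'=O\bigl(b^{2n^2}d^n\bigr).
\end{equation}
We find the optimal bounds on the degree and on $p$, and we extend the theorem to curved partitions.

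\subsection*{Brief history and prior work}
Mah\'e \cite{Mahe} proved the conjecture for $n\le2$; for the piecewise linear case see Ovchinnikov \cite{Ovch}. Madden \cite{Madden} recast it in terms of separating ideals. Lucas, Madden, Schaub, and Spivakovsky reduced it to a connectedness statement \cite{LMSS09,LMSS12}, which is known when the separating ideal has height at most two, and for certain pairs of points of the real spectrum in dimension three \cite{LSS}. After \cite{LL} appeared, Lai, Lim, and Ren \cite{LLR} disproved the general conjecture with a partition of $\RR^{30}$ by quadrics, and reported counterexamples down to $n=5$. Hu and Xu \cite{HuXu} recently showed that a spline of degree $d$ is a linear combination of powers, with exponents at most $d$, of maxima of affine functions. That is a different normal form, and we know of no earlier improvement of \eqref{eq:LL}.

\subsection*{Our contributions}
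Let $f$ be continuous and piecewise polynomial of degree $d\ge1$. The limit $f_\infty(x)\coloneqq\lim_{t\to+\infty}t^{-d}f(tx)$ exists, and we put
\begin{equation}\label{eq:dstar}
d^*\coloneqq\begin{cases}
d+1&\text{if $d$ is even and $f_\infty$ is not an even function},\\
d&\text{otherwise}.
\end{cases}
\end{equation}
\begin{enumerate}[(a)]
\item For every spline, the least degree of a representation \eqref{eq:PB} is exactly $d^*$. The same holds on partitions by generic hypersurfaces of arbitrary degrees, and on all partitions of $\RR^2$ (Theorem~\ref{thm:degree}). The last case is Mah\'e's theorem with the optimal degree.
\item A spline with $m$ chambers has an explicit representation of degree $2\lfloor d/2\rfloor+1$ with
\[
p=m\le\sum_{k=0}^n\binom bk,\qquad p'\le\min(b+1,m),
\]
using at most $(2n+1)m$ polynomials in all. On every hyperplane partition and for every $d$, some spline requires $p\ge m$ (Theorem~\ref{thm:formula} and Corollary~\ref{cor:size}).
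\item The conjecture holds on every partition of $\RR^n$ that is locally diffeomorphic to a hyperplane partition (Theorem~\ref{thm:loclin}). It also holds on every partition of $\RR^3$ by surfaces each of which has at most double points, with no condition on how the surfaces meet (Theorem~\ref{thm:three}).
\end{enumerate}
We do not settle the unrestricted conjecture for $n=3$.

\section{Partitions and splines}\label{sec:splines}

Write $R\coloneqq\RR[x_1,\dots,x_n]$. We use standard facts of semialgebraic geometry from \cite{BCR}.

\begin{definition}[Walls and chambers]
A \emph{partition} of $\RR^n$ is given by irreducible, pairwise nonproportional polynomials $\pi_1,\dots,\pi_b\in R$. Its \emph{walls} are the real zero sets $Z_k$ of the $\pi_k$. Its \emph{chambers} $\Pi_1,\dots,\Pi_m$ are the connected components of the complement of the walls, and $V_i$ denotes the closure of $\Pi_i$. It is a \emph{hyperplane partition} if every $\pi_k$ has degree one.
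\end{definition}

\begin{definition}[Splines]
A \emph{semialgebraic spline} on a partition is a continuous $f:\RR^n\to\RR$ that agrees with some $g_i\in R$ on each $\Pi_i$. Its degree is $d\coloneqq\max_i\deg g_i$. It is a \emph{spline} if the partition is a hyperplane partition.
\end{definition}

Every continuous piecewise polynomial function arises in this way. We allow different polynomials on two chambers even if all the $\pi_k$ have the same signs on both. A semialgebraic spline of degree zero is constant, so we assume $d\ge1$. Since $\pi_k$ is irreducible, it divides every polynomial that vanishes on an $(n-1)$-dimensional semialgebraic subset of $Z_k$. Hence
\begin{equation}\label{eq:jump}
\dim(V_i\cap V_j\cap Z_k)=n-1\quad\Longrightarrow\quad \pi_k\mid g_j-g_i.
\end{equation}

\begin{definition}[Locally linear partitions]
A partition is \emph{locally linear at} $a\in\RR^n$ if $\nabla\pi_k(a)\ne0$ for every wall through $a$, and some $C^1$ diffeomorphism from a neighborhood of $a$ onto an open ball takes $a$ to the center and these walls to distinct hyperplane sections. It is \emph{projectively locally linear} if, after homogenizing the $\pi_k$ and adding the hyperplane at infinity as a wall, this holds in an affine chart at every point of $\mathbb{P}^n(\RR)$.
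\end{definition}

Hyperplane partitions are projectively locally linear. By the inverse function theorem, so are partitions whose projective walls, including the one at infinity, are nonsingular and meet transversally. By Bertini's theorem, the latter holds for generic $\pi_1,\dots,\pi_b$ of any prescribed degrees.

\begin{lemma}\label{lem:gallery}
Suppose that the partition is locally linear at some $a\in V_i\cap V_j$. Then $g_j-g_i=\sum_k\pi_k\rho_k$ with $\rho_k\in R$ and $\deg(\pi_k\rho_k)\le d$, where the sum is over those $k$ for which $\pi_k$ has opposite signs on $\Pi_i$ and $\Pi_j$.
\end{lemma}
\begin{proof}
Shrink the ball so that it meets only the walls through $a$. In the ball, join a point of $\Pi_i$ to a point of $\Pi_j$ by a segment that avoids the pairwise intersections of the hyperplanes. It crosses each wall at most once, and $\pi_k$ changes sign when $Z_k$ is crossed. Add up the jumps of $f$, using \eqref{eq:jump}.
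\end{proof}

We next describe $f$ at infinity. For $D\ge d$ and $X=(x_0,x)$ with $x_0>0$, set $F(X)\coloneqq x_0^Df(x/x_0)$. Any segment in this half-space is a finite union of closed intervals on each of which $F$ agrees with one of the forms $x_0^Dg_i(x/x_0)$. So there is a constant $L$ with
\begin{equation}\label{eq:lip}
|F(X)-F(Y)|\le L\max(|X|,|Y|)^{D-1}|X-Y|,
\end{equation}
and $F$ extends continuously to $x_0\ge0$. When $D=d$, its boundary values are $F(0,x)=f_\infty(x)$. If moreover $d$ and $f_\infty$ are even, then $F(-X)\coloneqq F(X)$ extends $F$ continuously to $\RR^{n+1}$, and \eqref{eq:lip} holds there.

The lower bound on the degree follows by scaling to infinity; a similar scaling toward the origin is used in \cite{LLR}.

\begin{lemma}\label{lem:lower}
Every representation \eqref{eq:PB} of a semialgebraic spline has degree at least $d^*$.
\end{lemma}
\begin{proof}
The semialgebraic sets $\{f=f_{ij}\}$ cover each chamber, so one of them contains an open subset of that chamber. Thus each of $g_1,\dots,g_m$ occurs among the $f_{ij}$, and the degree is at least $d$. If it equals $d$, then $f_\infty$ is the maximum of minima of the degree-$d$ homogeneous parts of the $f_{ij}$. For even $d$ this is an even function.
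\end{proof}

For example, $\max(x_1,0)^d$ requires degree $d+1$ for every even $d$.

\section{Existential proofs}\label{sec:exist}

A point of the real spectrum $\Spec_\RR(R)$ is represented by a point of $K^n$ for some real closed field $K\supseteq\RR$, two such points being identified when every $g\in R$ has the same sign at both. We use the same letter for a point and its representative. Semialgebraic sets and functions are extended to $K^n$ without change of notation. Unless stated otherwise, polynomials and constants are real.

The \emph{separating ideal} $I=\langle\alpha,\beta\rangle$ of $\alpha,\beta\in\Spec_\RR(R)$ is generated by all $h\in R$ with $h(\alpha)\ge0\ge h(\beta)$. It is convex:
\begin{equation}\label{eq:convex}
q\in I,\ \text{ and }\ |g(\alpha)|\le|q(\alpha)|\ \text{ or }\ |g(\beta)|\le|q(\beta)|\quad\Longrightarrow\quad g\in I.
\end{equation}
Indeed, write $q=\sum\rho_lh_l$ with generators $h_l$ as above, and put $h=\sum(1+\rho_l^2)h_l$. In the first case both $h\pm g$ are nonnegative at $\alpha$ and one of them is nonpositive at $\beta$. The second case is symmetric.

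For a semialgebraic spline $f$, let $f_\alpha\coloneqq g_i$ for any $i$ with $\alpha\in V_i$. Its class modulo $I$ does not depend on the choice. We need the following known results.

\begin{theorem}[Madden \cite{Madden}; Lucas--Schaub--Spivakovsky \cite{LSS}]\label{thm:known}
Let $f$ be a semialgebraic spline.
\begin{enumerate}[\upshape(i)]
\item $f$ is max-definable if and only if $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha,\beta\in\Spec_\RR(R)$.
\item If $I=\langle\alpha,\beta\rangle\ne R$, then $\alpha$ and $\beta$ have a common specialization with support $\sqrt I$.
\item If the prime ideal $\sqrt I$ has height at most two, then $f_\alpha-f_\beta\in I$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Madden's. Part (iii) is from \cite[Section~3]{LSS} and is used only in Theorem~\ref{thm:three}. Our first extension of the theorem of Lai and Lim is now immediate.

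\begin{theorem}[Pierce--Birkhoff for locally linear partitions]\label{thm:loclin}
If a partition is locally linear at every point of $\RR^n$, then every semialgebraic spline on it is max-definable.
\end{theorem}
\begin{proof}
Let $\alpha\in V_i$ and $\beta\in V_j$, with $I=\langle\alpha,\beta\rangle\ne R$. A common specialization lies in both closed sets, so $V_i\cap V_j$ contains a real point. Each $\pi_k$ in Lemma~\ref{lem:gallery} is nonnegative on one of $V_i,V_j$ and nonpositive on the other, and so belongs to $I$. Hence $g_j-g_i\in I$.
\end{proof}

Tangent and singular walls require more. Let $x,y$ be the first two variables, and let $\alpha,\beta$ have infinitesimal coordinates. We may choose representatives over a common field $K$ that are in \emph{good position}, meaning that
\begin{enumerate}[(A)]
\item $x(\alpha)x(\beta)\le0$ and $y(\alpha)y(\beta)\le0$; or
\item one of $x,y$ takes the same nonzero value at $\alpha$ and $\beta$.
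\end{enumerate}
Indeed, if $x(\alpha)x(\beta)>0$, say, then $\alpha$ and $\beta$ induce the same ordering of $\RR(x)$, and we amalgamate their fields over its real closure. Let $S\subseteq K^2$ be the closed segment joining the projections of $\alpha$ and $\beta$ to the $(x,y)$-plane. The next lemma is a quantitative form of Thom's lemma.

\begin{lemma}\label{lem:segment}
Let $\alpha,\beta$ be in good position, and let $J\in\RR[x,y]$ have a zero on $S$. Then there is $h\in\RR[x,y]$ with
\[
\deg h\le\deg J,\qquad h(\alpha)\ge0\ge h(\beta),\qquad \max_S|J|\le\max\bigl(h(\alpha),-h(\beta)\bigr).
\]
In particular $J\in\langle\alpha,\beta\rangle$.
\end{lemma}
\begin{proof}
If $J$ vanishes on all of $S$, take $h=0$. Assume that it does not.

In case (A), choose signs so that both terms of $\ell=\pm x\pm y$ are nonnegative at $\alpha$ and nonpositive at $\beta$. The length of $S$ is at most $\ell(\alpha)-\ell(\beta)$, and $|\nabla J|$ is bounded on $S$ by a real constant $C$. Take $h=2C\ell$.

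In case (B), say $x$ is constant on $S$. Let $j\ge0$ be least such that $\partial_y^{j+1}J$ has no zero on $S$. Then $\partial_y^jJ$ is monotone on $S$ and has a zero there. So for one choice of sign, $h=\pm\partial_y^jJ$ satisfies $h(\alpha)\ge0\ge h(\beta)$, and $|h|$ is largest at an endpoint. For $i<j$, the derivative $\partial_y^iJ$ has a zero on $S$. As $S$ has length less than one, the mean value theorem gives $\max_S|\partial_y^iJ|\le\max_S|\partial_y^{i+1}J|$.

The last assertion follows from \eqref{eq:convex}.
\end{proof}

In the next two lemmas, $R=\RR[x,y,z]$, the points $\alpha,\beta$ are infinitesimal and in good position, and $I=\langle\alpha,\beta\rangle$ contains $(x,y,z)^N$ for some $N$. Call a semialgebraic function $u$ \emph{large} if $u>|q|$ at both $\alpha$ and $\beta$, for every $q\in I$. A positive real multiple of a large function is large. By \eqref{eq:convex}, a polynomial $g$ lies outside $I$ if and only if $g$ or $-g$ is large. So Lemma~\ref{lem:segment} gives
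\begin{equation}\label{eq:large}
\text{every large polynomial in }\RR[x,y]\text{ is positive on }S.
\end{equation}

The key observation is that a much weaker hypothesis suffices, because a polynomial that is positive at both ends of $S$ must vanish twice if it vanishes at all. The polynomial $Q$ in the proof plays the role of the approximate roots in \cite{LMSS12}.

\begin{lemma}\label{lem:square}
Let $J\in\RR[x,y]$ satisfy $J\ge u^2$ at $\alpha$ and $\beta$, for some large $u$. Then $J>0$ on $S$.
\end{lemma}
\begin{proof}
In case (A) we have $x,y\in I$. Let $\ell$ be the part of $J$ of degree at most one, so that $|J-\ell|\le C(x^2+y^2)$ on $S$ for some real $C$. At the endpoints $J>2C(x^2+y^2)$, so the concave function $\ell-C(x^2+y^2)$ is positive there. It is therefore positive on $S$, and so is $J$.

In case (B) we may assume that $x=\xi>0$ on $S$, and we regard $S$ as an interval of values of $y$. The real closure of $\RR(\xi)$ in $K$ is the field of real algebraic Puiseux series in $\xi$. Let $\mathcal O$ be its subring of algebraic power series, with fraction field $k$. A Puiseux series with minimal denominator $r$ has degree $r$ over $k$. Its conjugates are obtained by multiplying $\xi^{1/r}$ by the $r$th roots of unity, and only $\pm1$ give real conjugates. If it has two real conjugates, then $r$ is even and their midpoint has degree at most $r/2$.

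Suppose that $J$ has a zero on $S$. Then $S$ contains a Puiseux series. Let $e$ be the least degree over $k$ of such a series, and let $Q$ be the minimal polynomial of one of degree $e$. Its roots have positive order, so $Q\in\mathcal O[y]$. Since $S$ is convex, the remark on midpoints shows that
\begin{equation}\label{eq:two}
\text{an irreducible polynomial in $k[y]$ with two roots in $S$ has degree at least $2e$.}
\end{equation}

Truncate the coefficients of $Q$ to obtain $\widetilde Q\in\RR[x,y]$ with $|Q-\widetilde Q|\le\xi^N$ on $S$. Then $\widetilde Q\in I$. Otherwise one of $\pm\widetilde Q-x^N$ would be large, and by \eqref{eq:large} $Q$ would have no zero on $S$. Since $x^N\in I$ as well, $J$ exceeds every real multiple of $Q^2$ at both endpoints.

Divide in $\mathcal O[y]$ to get $J(\xi,y)=J_0+Q^2J_1$ with $\deg J_0<2e$, and choose a real $C>0$ with $|J_1|\le C$ on $S$. The polynomial $G\coloneqq Q^2-J_0/C$ is monic of degree $2e$, and on $S$
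\[
J-2CQ^2\le -CG\le J.
\]
So $G$ is negative at both endpoints and nonnegative at the zero of $J$. It therefore has two roots $\eta_1,\eta_2$ in the interior of $S$, counted with multiplicity. Their minimal polynomials $Q_1,Q_2$ have degree at least $e$.

Suppose that $\eta_1\ne\eta_2$ and $Q_1=Q_2$. Then $G=Q_1$ by \eqref{eq:two}. Its only roots in $K$ are $\eta_1$ and $\eta_2$, and it is monic of even degree. So it is positive at the endpoints, a contradiction.

Otherwise $Q_1Q_2$ divides $G$, so $G=Q_1Q_2$ with both factors of degree $e$. By \eqref{eq:two}, each factor has exactly one root in $S$, which is simple, and so has opposite signs at the two endpoints. Also $Q_1Q_2<0$ at each endpoint. Hence $Q_1-Q_2$ has opposite signs at the two endpoints, and has a root in $S$. Its degree is less than $e$, contradicting the choice of $e$.
\end{proof}

This gain is enough to allow one square root in \eqref{eq:large}.

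\begin{lemma}\label{lem:root}
Let $T,U,\Delta\in\RR[x,y]$ with $\Delta>0$ on $S$. If $u=T+U\sqrt\Delta$ is large, then $u>0$ on $S$.
\end{lemma}
\begin{proof}
Suppose that $U\in I$, and let $C$ be a real bound for $\sqrt\Delta$ on $S$. Both $T\pm CU$ are large, so $u\ge T-C|U|>0$ on $S$ by \eqref{eq:large}.

Otherwise $U$ has constant nonzero sign on $S$. If $U<0$, then $T\ge u$ and $T^2-U^2\Delta\ge u^2$ at the endpoints. By \eqref{eq:large} and Lemma~\ref{lem:square}, both $T$ and $T^2-U^2\Delta$ are positive on $S$, and hence so is $u$.

If $U>0$ and $T$ is large, the claim follows from \eqref{eq:large}. If $U>0$ and $T$ is not large, then $T\in I$ or $-T$ is large. In either case $T\le u/4$ at the endpoints, where consequently $U^2\Delta-T^2=u(u-2T)\ge u^2/2$. Lemma~\ref{lem:square} gives $U\sqrt\Delta>|T|$ on $S$.
\end{proof}

A wall $Z_k$ has \emph{no triple points} if at each of its real points some partial derivative of $\pi_k$ of order at most two is nonzero. This allows all quadrics, as well as surfaces with double curves and pinch points.

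\begin{theorem}[Pierce--Birkhoff for surfaces without triple points]\label{thm:three}
If no wall of a partition of $\RR^3$ has a triple point, then every semialgebraic spline on the partition is max-definable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:known}, it suffices to prove $f_\alpha-f_\beta\in I=\langle\alpha,\beta\rangle$ when $\alpha$ and $\beta$ specialize to a real point, say the origin, and $(x,y,z)^N\subseteq I$ for some $N\ge1$.

\emph{Step 1: Reduction to connectedness.} As in \cite{LMSS09}, it is enough to show that $\alpha$ and $\beta$ lie in the same connected component $\Omega$ of the complement of the walls $Z_k$ with $\pi_k\notin I$. In that case $\alpha\in V_i$ and $\beta\in V_j$ for chambers $\Pi_i,\Pi_j\subseteq\Omega$. A semialgebraic set of dimension at most one cannot disconnect $\Omega$, so $\Pi_i$ and $\Pi_j$ are joined by a chain of chambers in which consecutive closures meet in a two-dimensional subset of $\Omega$. Every wall meeting $\Omega$ has $\pi_k\in I$, and \eqref{eq:jump} gives $g_j-g_i\in I$.

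\emph{Step 2: Reduction to monic polynomials.} Choose generic linear coordinates. Let $\pi_k\notin I$ vanish at the origin. By Weierstrass preparation, $\pi_k$ is an analytic unit times a monic polynomial $W_k$ in $z$ of degree one or two, whose lower coefficients are analytic in $(x,y)$ and vanish at the origin. Truncate these coefficients beyond degree $2N$ to obtain $\widetilde W_k\in R$. Near the origin,
\[
|W_k-\widetilde W_k|\le\rho\coloneqq(x^2+y^2)^N\in I.
\]
Modulo $(x,y,z)^N$, the polynomial $\pi_k$ is a multiple of $\widetilde W_k$, so $\widetilde W_k\notin I$. Let $s_k$ be its sign at $\alpha$ and $\beta$, and put $P_k\coloneqq\widetilde W_k-s_k\rho$. Then $s_kP_k$ is large. For a small real $\varepsilon>0$, the box $|x|,|y|,|z|<\varepsilon$ meets only walls through the origin, and in this box $s_kP_k>0$ implies $\pi_k\ne0$. These statements remain true over $K$. Connected components are preserved by extension to $K$ \cite[Section~5.3]{BCR}, so it suffices to join $\alpha$ to $\beta$ in the box by a semialgebraic path over $K$ on which no $P_k$ vanishes.

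\emph{Step 3: One interval for each polynomial.} Put $\alpha,\beta$ in good position. Each $P=P_k$ has the form $z-\varphi$ or $(z-\varphi)^2-\Delta$, where $\varphi,\Delta\in\RR[x,y]$ vanish at the origin. Over each point of $S$ we specify a nonempty open interval of values of $z$ on which $P\ne0$. Write $\Delta^+=\max(\Delta,0)$.
\begin{enumerate}[(1)]
\item If $P=z-\varphi$, take the half-line $\pm(z-\varphi)>0$, with the sign for which $\pm(z-\varphi)$ is large.
\item If $P$ is quadratic and $-P$ is large, then $\Delta\ge-P$ is large and so is positive on $S$. Take the interval $|z-\varphi|<\sqrt\Delta$.
\item If $P$ is quadratic and both $P$ and $-\Delta$ are large, then $\Delta<0$ on $S$. Take the whole line.
\item If $P$ is quadratic and large but $-\Delta=P-(z-\varphi)^2$ is not large, then $z-\varphi\notin I$. Take the half-line $\pm(z-\varphi)>\sqrt{\Delta^+}$, with the sign for which $\pm(z-\varphi)$ is large. Here $\Delta$ is large or belongs to $I$, so
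\begin{equation}\label{eq:type4}
(z-\varphi)^2=P+\Delta\ge P/2\quad\text{at $\alpha$ and $\beta$}.
\end{equation}
\end{enumerate}
Over the two ends of $S$, these intervals contain $z(\alpha)$ and $z(\beta)$ respectively. Their finite endpoints are infinitesimal and vary continuously and semialgebraically along $S$. We will show that over each point of $S$ any two of them meet. Then all of them have a common point with $(-\varepsilon,\varepsilon)$. The midpoint of this intersection traces a path over $S$, and vertical segments join its ends to $\alpha$ and $\beta$.

\emph{Step 4: Any two intervals meet.} Use subscripts $1$ and $2$ for the two intervals. There is nothing to prove for type (3) or for two half-lines pointing in the same direction. Three cases remain.

First let both have type (2). They meet if
\[
u\coloneqq\bigl(\sqrt{\Delta_1}+\sqrt{\Delta_2}\bigr)^2-(\varphi_1-\varphi_2)^2>0.
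\]
At $\alpha$ and $\beta$ we have $|\varphi_1-\varphi_2|\le|z-\varphi_1|+\sqrt{\Delta_2}$, and therefore
\[
u\ge\bigl(\sqrt{\Delta_1}-|z-\varphi_1|\bigr)\sqrt{\Delta_1}\ge-P_1/2.
\]
So $u$ is large, and Lemma~\ref{lem:root} applies with $\Delta=\Delta_1\Delta_2$.

Next let the second be a half-line, say pointing upward, and let the first have type (2) or be a downward half-line of type (1). The opposite orientation is symmetric. The second interval is defined by $z-\varphi_2>0$ and $P_2>0$, and both functions increase on it. The upper endpoint $\zeta$ of the first is $\varphi_1+\sqrt{\Delta_1}$ or $\varphi_1$. Since $\zeta>z$ at $\alpha$ and $\beta$, both $\zeta-\varphi_2$ and $P_2(x,y,\zeta)$ are large. By Lemma~\ref{lem:root} or \eqref{eq:large}, they are positive on $S$. So $\zeta$ lies in the second interval, and the two intervals meet.

Finally let both have type (4), the first pointing downward and the second upward. Put $\psi=\varphi_1-\varphi_2$. At $\alpha$ and $\beta$ we have $\varphi_2<z<\varphi_1$, so the polynomials $\psi$, $\psi^2-\Delta_1$, $\psi^2-\Delta_2$ exceed $z-\varphi_2$, $P_1$, $P_2$ respectively. They are thus large, and positive on $S$. We need
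\[
\psi>\sqrt{\Delta_1^+}+\sqrt{\Delta_2^+}\quad\text{on }S.
\]
This holds at the endpoints. If it fails on $S$, then equality holds at some point. There $\Delta_1,\Delta_2>0$, and so the resultant
\[
J\coloneqq(\psi^2-\Delta_1-\Delta_2)^2-4\Delta_1\Delta_2
\]
vanishes. Now evaluate $J$ at either of $\alpha,\beta$. If $\Delta_1\ge0$, then $J$ is the product of the values of $P_2$ at the two roots of $P_1$. Both roots exceed $z$, so $J\ge P_2^2$. Likewise $J\ge P_1^2$ if $\Delta_2\ge0$. If $\Delta_1,\Delta_2<0$, then $J\ge\psi^4\ge P_1^2/4$ by \eqref{eq:type4}. Hence Lemma~\ref{lem:square} applies with $u=\min(P_1,P_2)/2$ and gives $J>0$ on $S$, a contradiction.
\end{proof}

Some restriction on the dimension is necessary in Theorem~\ref{thm:three}, since the counterexample in $\RR^{30}$ of \cite{LLR} lives on a partition whose walls have degree at most two.

\section{Optimal bounds}\label{sec:bounds}

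For splines we can write the representation down. The idea is the one behind McShane's extension formula \cite{McShane} and exact penalty functions in optimization: push each $g_i$ below $f$ by a penalty that vanishes on $V_i$. We use Hoffman's error bound \cite{Hoffman}, which says that for a nonempty polyhedron $V=\{\lambda_1\ge0,\dots,\lambda_e\ge0\}$ with affine $\lambda_k$, there is a constant $c$ such that for all $x$
\begin{equation}\label{eq:hoffman}
\dist(x,V)\le c\max\bigl(0,-\lambda_1(x),\dots,-\lambda_e(x)\bigr).
\end{equation}

\begin{theorem}[Explicit Pierce--Birkhoff for splines]\label{thm:formula}
Let $f$ be a spline of degree $d$. Write $V_i=\{\lambda_{i1}\ge0,\dots,\lambda_{ie_i}\ge0\}$ with one affine inequality for each facet, and put $w=1+|x|^2$.
\begin{enumerate}[\upshape(i)]
\item For all sufficiently large $C$,
\begin{equation}\label{eq:formula}
f=\max_{i=1,\dots,m}\min\Bigl(g_i,\ g_i+Cw^{\lfloor d/2\rfloor}\lambda_{i1},\ \dots,\ g_i+Cw^{\lfloor d/2\rfloor}\lambda_{ie_i}\Bigr).
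\end{equation}
\item If $d$ and $f_\infty$ are even and the chambers contain no line, then $f$ is a maximum of $m$ minima, the $i$th of which involves at most $e_i+3$ polynomials of degree at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $i$, and let $y$ be the point of $V_i$ nearest to $x$. Then $|y|\le|x|+\dist(0,V_i)$, because projection onto $V_i$ is nonexpansive. Also $f(y)=g_i(y)$. Apply \eqref{eq:lip} to $f-g_i$ with $D=d$ and $x_0=1$, and then use \eqref{eq:hoffman}. Since $(d-1)/2\le\lfloor d/2\rfloor$, we obtain
\[
|f(x)-g_i(x)|\le Cw(x)^{\lfloor d/2\rfloor}\max\bigl(0,-\lambda_{i1}(x),\dots,-\lambda_{ie_i}(x)\bigr)
\]
for all $x$, once $C$ is large enough. So the $i$th minimum in \eqref{eq:formula} is at most $f$ everywhere. On $V_i$ it equals $g_i=f$, and the $V_i$ cover $\RR^n$.

(ii) Fix $i$ and write $e=e_i$. Let $F$ be the even function on $\RR^{n+1}$ from Section~\ref{sec:splines}, and let $G=x_0^dg_i(x/x_0)$. Put $\Lambda_0=x_0$, and let $\Lambda_1,\dots,\Lambda_e$ be the homogenizations of the $\lambda_{ik}$. Then $\Gamma=\{\Lambda_0\ge0,\dots,\Lambda_e\ge0\}$ is the closed cone over $\{1\}\times V_i$, so $F=G$ on $\Gamma\cup-\Gamma$.

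As $V_i$ contains no line, the $\Lambda_k$ have no common nonzero zero. Hence $\sigma\coloneqq\sum_k\Lambda_k$ satisfies $\sigma\ge\kappa|X|$ on $\Gamma$ for some $\kappa>0$. The quadratic forms
\[
q_k\coloneqq\sigma\Lambda_k\quad(0\le k\le e),\qquad q_{e+1}\coloneqq\sigma^2-\kappa^2|X|^2
\]
are nonnegative on $\Gamma$. Put $r\coloneqq\max(0,-q_0,\dots,-q_{e+1})$, and let $|X|=1$. If $|\sigma(X)|\le\kappa/2$, then $r(X)\ge3\kappa^2/4$. If $\sigma(X)\ge\kappa/2$, then \eqref{eq:hoffman} gives $\dist(X,\Gamma)\le2c\,r(X)/\kappa$. If $\sigma(X)\le-\kappa/2$, the same bound holds for $\dist(X,-\Gamma)$. By \eqref{eq:lip} and homogeneity,
\[
|F-G|\le C|X|^{d-2}r\quad\text{on }\RR^{n+1}
\]
for some $C$. So the minimum of $g_i$ and the $e+2$ polynomials $g_i+Cw^{d/2-1}q_k(1,x)$ is at most $f$ everywhere, and equals $f$ on $V_i$.
\end{proof}

Adding the $n$ coordinate hyperplanes ensures that no chamber contains a line, so these formulas attain the degree $d^*$ for every spline. The proof applies to any finite cover by convex polyhedra on which $f$ is polynomial. In particular, a triangulation need not first be refined to a hyperplane partition.

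\begin{corollary}[Optimal size]\label{cor:size}
Consider a partition of $\RR^n$ by $b\ge1$ hyperplanes, with $m\le\sum_{k=0}^n\binom bk$ chambers, and let $d\ge1$.
\begin{enumerate}[\upshape(i)]
\item Every spline of degree $d$ has a representation \eqref{eq:PB} of degree at most $2\lfloor d/2\rfloor+1$, with $p=m$ and $p'\le\min(b+1,m)$, and with at most $(2n+1)m$ distinct polynomials.
\item For some spline of degree $d$, every representation \eqref{eq:PB}, of any degree, has $p\ge m$ and at least $m$ distinct polynomials.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Use \eqref{eq:formula}, repeating $g_i$ to give the minima equal length. Distinct facets of a chamber lie on distinct hyperplanes and border distinct chambers, so $e_i\le\min(b,m-1)$. The chambers of a hyperplane arrangement in $\RR^n$ have at most $2n$ facets on average \cite{FSTT}, so $\sum_i(e_i+1)\le(2n+1)m$.

(ii) Take $f=x_1^d+\sum_k|\pi_k|$. Then $g_j<f$ on $\Pi_i$ whenever $j\ne i$. In any representation, for each $i$ there are indices $s(i),t(i)$ and a nonempty open set $O_i\subseteq\Pi_i$ on which $f=\min_tf_{s(i)t}=f_{s(i)t(i)}$. Thus $f_{s(i)t(i)}=g_i$. If $s(i)=s(j)$ with $i\ne j$, then $f\le g_j<f$ on $O_i$, which is absurd. So the $m$ indices $s(i)$ are distinct, as are the polynomials $g_i$.
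\end{proof}

We finish by showing that the degree formula does not depend on the walls being flat.

\begin{theorem}[Exact Pierce--Birkhoff degree]\label{thm:degree}
Let $f$ be a semialgebraic spline of degree $d$. Suppose that
\begin{enumerate}[\upshape(a)]
\item the partition is projectively locally linear, for instance a hyperplane partition or a partition by generic hypersurfaces; or
\item $n=2$.
\end{enumerate}
Then $f$ is max-definable, and the least degree of a representation \eqref{eq:PB} is the number $d^*$ in \eqref{eq:dstar}.
\end{theorem}
\begin{proof}
Put $D=d^*$. By Lemma~\ref{lem:lower}, only the upper bound remains. It suffices to find, for all $\alpha,\beta\in\Spec_\RR(R)$, a polynomial $h$ with
\begin{equation}\label{eq:interp}
\deg h\le D,\qquad h(\alpha)\ge f(\alpha),\qquad h(\beta)\le f(\beta).
\end{equation}
This is the usual compactness argument in the constructible topology. For fixed $\alpha$, finitely many of the sets $\{h\le f\}$ cover the spectrum, and the minimum $\mu_\alpha$ of the corresponding polynomials satisfies $\mu_\alpha\le f$ with equality at $\alpha$. Finitely many of the sets $\{\mu_\alpha=f\}$ cover the spectrum, and $f$ is the maximum of those $\mu_\alpha$.

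Let $F$ be the homogenization of $f$ in degree $D$ from Section~\ref{sec:splines}. We use it on $\{x_0>0\}$ if $D$ is odd, and on all of $\RR^{n+1}$ if $D$ is even. We seek a form $H$ of degree $D$ with $H\ge F$ at $(1,\alpha)$ and $H\le F$ at $(1,\beta)$. Each vector may be multiplied by a positive element of $K$, and by any nonzero element if $D$ is even. Normalize both to length one, and let $u,v$ be the real unit vectors infinitesimally close to them. Note that $F$ is bounded on unit vectors.

If $D$ is odd and $u\ne v$, take $H=C\ell^D$, where $\ell$ is a linear form with $\ell(u)>0>\ell(v)$ and $C$ is a sufficiently large real number. If $D$ is even and $u\ne\pm v$, take $H=C(\ell_1^D-\ell_2^D)$, where $\ell_1(u)=\ell_2(v)=1$ and $\ell_1(v)=\ell_2(u)=0$.

In the remaining case we may assume $u=v$. Identify the hyperplane $\{X:X\cdot u=1\}$ with $\RR^n$, with origin $u$. Restriction to it identifies forms of degree $D$ with polynomials of degree at most $D$. The restriction $\phi$ of $F$ is continuous on a convex domain. It agrees with a polynomial of degree at most $D$ on each chamber cut out in that domain by $x_0$ and the homogenized $\pi_k$. Our two vectors rescale to infinitesimal points of this domain, which we again call $\alpha$ and $\beta$. We must prove \eqref{eq:interp} with $\phi$ in place of $f$.

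We claim that there are polynomials $g,J_l,h_l$ of degree at most $D$, finite in number, such that
\[
\phi(\alpha)=g(\alpha),\qquad \phi(\beta)=\Bigl(g+\sum_lJ_l\Bigr)(\beta),\qquad h_l(\alpha)\ge0\ge h_l(\beta),
\]
and such that for each $l$
\begin{equation}\label{eq:dom}
|J_l(\alpha)|\le h_l(\alpha)\quad\text{or}\quad|J_l(\beta)|\le-h_l(\beta).
\end{equation}

In case (a), choose two chambers in the domain whose closures contain $\alpha$ and $\beta$ respectively, and let $g$ be the piece of $\phi$ on the first. Both closures contain the origin, where the partition is locally linear. The proof of Lemma~\ref{lem:gallery} applies to $\phi$: when $D$ is odd, its segment stays in the domain because $x_0>0$ on both chambers. So the difference of the two pieces is a sum of nonzero terms $J_l=\pi_l\rho_l$ of degree at most $D$, where $\pi_l$ is now the equation in the chart of a wall, with opposite signs on the two chambers. Since $\rho_l(\alpha)$ is bounded by a real constant $C$, we may take $h_l=\pm C\pi_l$.

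In case (b), the desired inequalities depend only on the points of the real spectrum of the chart represented by $\alpha$ and $\beta$. So we may put them in good position. The segment $S$ lies in the domain, and splits into finitely many consecutive closed intervals on each of which $\phi$ agrees with one of its polynomial pieces. Let $g$ be the first piece, and let the $J_l$ be the differences of consecutive pieces. Each $J_l$ has a zero on $S$, so Lemma~\ref{lem:segment} supplies $h_l$. This proves the claim.

Let $E$ be the set of $l$ for which the first alternative in \eqref{eq:dom} holds, and put
\[
h\coloneqq g+\sum_{l\in E}J_l+\sum_lh_l.
\]
At $\alpha$ we have $h-\phi=\sum_{l\in E}J_l+\sum_lh_l\ge0$. At $\beta$ we have $h-\phi=-\sum_{l\notin E}J_l+\sum_lh_l\le0$. This is \eqref{eq:interp}.
\end{proof}

\section{Conclusion}

For splines, the passage from polynomial pieces to a lattice expression raises the degree by at most one, and only because of a parity obstruction at infinity. The number of polynomials needed is linear in the number of chambers and independent of $d$. The conjecture for $n=3$ remains open. By Theorem~\ref{thm:three}, any counterexample must have an irreducible wall with a point of multiplicity at least three.

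\end{document}
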